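\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\JS}{J_{\mathrm S}}
\newcommand{\JI}{J_{\mathrm I}}
\newcommand{\qS}{q_{\mathrm S}}
\newcommand{\qI}{q_{\mathrm I}}
\newcommand{\eps}{\varepsilon}

\title{\scshape Epidemics among L\'evy flights on the line\\ survive up to the Cauchy exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

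\begin{document}

\maketitle

\begin{abstract}
We consider the SIR epidemic in a moving population on $\bbZ$. Particles start from a Poisson process and perform independent random walks, infection is transmitted on contact, and infected particles are permanently removed at a constant rate. With nearest-neighbour jumps, this epidemic is known to die out for all parameter values. We prove that if jumps of size $x$ occur at a rate of order $|x|^{-1-\alpha}$, then survival is possible if and only if $\alpha\le1$. More generally, the epidemic always dies out when the jumps have finite mean, while inverse-square jump rates suffice for survival at high density. The latter is a counterpart of the Newman--Schulman theorem for a model which has no known monotonicity or percolation representation. Both results allow susceptible and infected particles to move differently.
\end{abstract}

\section{Introduction}

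In a susceptible/infected/removed (SIR) epidemic nobody is infected twice, so the disease can only persist by conquering new ground. Whether it can do so in one dimension depends on how far it travels in one step. For a static population this is a percolation question \cite{Kuulasmaa}, and its answer is classical. If sites $x,y\in\bbZ$ are joined independently with probability of order $|x-y|^{-1-\alpha}$, then percolation is impossible for $\alpha>1$ (Schulman \cite{Schulman}) and possible for $\alpha\le 1$ (Newman and Schulman \cite{NS}). The borderline case $\alpha=1$ is the delicate one; see \cite{AN,DGT}, and \cite{Grassberger} for simulations of the corresponding epidemics. Our purpose is to settle the same question for a population in motion.

Let us first recall what happens if particles only start to move once infected, as in the \emph{frog model} with death \cite{AMP}. The particles that are eventually infected then still form a cluster of a directed percolation model. For a continuum version of this model, Grimmett and Li \cite[Theorem~3.6]{GL} ruled out survival in one dimension under first moment conditions. Frogs with heavy-tailed jumps were recently studied by Angel, Hermon and Shi \cite{AHS}, whose results on the supercritical phase concern dimensions $d\ge2$.

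When susceptible particles move as well, the percolation representation is lost. It now matters \emph{when} a particle is infected, and additional infections can harm the epidemic by using up particles too early. Without removal, such models were analysed by Kesten and Sidoravicius \cite{KS}, and by Dauvergne and Sly \cite{DS1} for unequal jump rates. With removal, Dauvergne and Sly \cite{DS2} proved that a survival phase exists for simple random walks in dimensions $d\ge2$. In one dimension they outlined a proof of extinction \cite[Remark~1.2]{DS2}, and Hartarsky and Lichev \cite{HL} gave a complete proof for Brownian particles, answering a question from \cite{GL}.

These one-dimensional arguments start from the fact that the epidemic without removal spreads at most linearly, which is not available for general jumps with finite mean. In the other direction, heavy tails help the infection to cross gaps, but they also carry the depletion caused by one outbreak over long distances. To our knowledge, neither a first moment criterion for extinction nor a survival phase has been established for this model on the line. We prove both.

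\subsection{The model}

Fix a density $\mu>0$, a removal rate $\nu>0$ and two \emph{jump kernels} $\JS,\JI:\bbZ\setminus\{0\}\to[0,\infty)$ with finite sums $\qS$ and $\qI$. We do not assume that they are symmetric. A \emph{$J$-walk} is a right-continuous random walk which jumps by $x$ at rate $J(x)$.

A \emph{particle} is a triple $(X,Y,\zeta)$ consisting of two paths in $\bbZ$ and a positive number. Let $\cP$ be the Poisson process of particles in which the starting points $X(0)$ have intensity $\mu$ per site and, independently, $X$ is a $\JS$-walk, $Y$ is a $\JI$-walk from $0$, and $\zeta$ is exponential with rate $\nu$. We add an independent particle, the \emph{root}, which is infected at the origin at time $0$. Any other particle is susceptible and follows $X$ until the first time $\sigma$ at which it shares a site with an infected particle. During $[\sigma,\sigma+\zeta)$ it is infected and located at $X(\sigma)+Y(t-\sigma)$, and afterwards it is removed.

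This defines the process event by event, and we check in Section~\ref{sec:extinction} that only finitely many particles are infected in bounded time. Let $I(t)$ be the number of infected particles at time $t$. The epidemic \emph{survives} if $I(t)>0$ for all $t\ge0$, and \emph{dies out} otherwise. Taking the simple random walk for both kernels gives the model of \cite{DS2}, while $\JS=0$ gives a frog model.

\subsection{The results}

\begin{theorem}\label{thm:extinction}
Assume that $\sum_x|x|(\JS(x)+\JI(x))<\infty$. Then, for all $\mu,\nu>0$, the epidemic almost surely dies out.
\end{theorem}

\begin{theorem}\label{thm:survival}
Assume that there are $c>0$ and $\gamma\in(0,1]$ such that $\JI(x)\ge c/x^2$ for all $x\neq0$ and $\sum_x|x|^\gamma\JS(x)<\infty$. Then, for every $\eps>0$, there exists $C=C(\eps,\JS,\JI)$ such that the epidemic survives with probability at least $1-\eps$ whenever $\mu\ge C(1+\nu)$.
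\end{theorem}

Together, the two theorems decide the question for every power law.

\begin{corollary}
Let $\alpha>0$ and suppose that $\JS=\JI=J$, where $|x|^{1+\alpha}J(x)$ is bounded away from $0$ and $\infty$. There exist $\mu,\nu>0$ for which the epidemic survives with positive probability if and only if $\alpha\le1$.
\end{corollary}

\begin{remark}[Scope]
The linear dependence on $\nu$ in Theorem~\ref{thm:survival} is optimal. Indeed, if lifetimes are included in the count of chains in Section~\ref{sec:extinction}, a particle other than the root has on average $\mu(\qS+\qI)/\nu$ potential children, so the epidemic dies out when this is less than $1$. We do not prove that the transition is unique, nor that survival is possible at low density for small $\nu$. Kernels with infinite mean and $x^2J(x)\to0$ are not covered by either theorem.
\end{remark}

\section{Proof of Theorem~\ref{thm:extinction}}
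\label{sec:extinction}

Let $N(T)$ be the number of particles infected by time $T$, and let $R(T)$ be the largest distance from the origin that they attain while infected during $[0,T]$. The plan is to bound these quantities in terms of each other. Short jumps move the infection at most linearly in time, and long ones contribute only a small multiple of $N(T)$ to $R(T)$. Since $N(T)$ is at most of order $\max(R(T),T)$, both grow at most linearly. We then conclude by the dichotomy of Hartarsky and Lichev \cite{HL}: when few particles are infected, either a new infection is likely or extinction is not too unlikely.

\paragraph{Few jumps along chains}
This step is a first moment count in the spirit of \cite{KS}, and uses no assumption on the kernels. A particle infected at time $\sigma$ has a parent for one of three reasons: $\sigma=0$ and it starts at the origin; the parent jumps onto it at time $\sigma$; or it jumps onto the parent at time $\sigma$.

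A \emph{chain} on $[0,T]$ is a sequence of distinct particles $w_0,\dots,w_k$, where $w_0$ is the root, with times $0=\sigma_0\le\sigma_1<\dots<\sigma_k\le T$ and the following property. If each $w_i$ is declared infected at time $\sigma_i$ and removals are ignored, then $w_i$ meets $w_{i-1}$ at time $\sigma_i$ in one of the three ways above. The \emph{path} of the chain follows $w_i$ on $[\sigma_i,\sigma_{i+1}]$, where $\sigma_{k+1}=T$. Every particle infected by time $T$ ends a chain, given by its ancestors.

Given the motion of $w_{i-1}$, the intensity of possible pairs $(w_i,\sigma_i)$ is $\mu\qS\,\mathrm d\sigma_i$, plus an atom of mass $\mu$ at each jump time of $w_{i-1}$, and at time $0$ if $i=1$. Switching to $w_i$ continues the path by an independent $\JI$-walk. Hence, by the multivariate Mecke formula \cite[Theorem~4.4]{LP}, if $\Pi$ is Poisson with mean $\qI T$, then
\begin{equation}\label{eq:chains}
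\bbE\sum_{\text{chains}}e^{\#\text{jumps of the path}}=(1+\mu)\,e^{\mu\qS T}\,\bbE\big[(e(1+\mu))^{\Pi}\big]\le(1+\mu)e^{C_0T},
\end{equation}
where $C_0=\mu\qS+e(1+\mu)\qI$. In particular, there is no explosion, and $N(T)$ and $R(T)$ are finite. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large integers $T$, no chain on $[0,T]$ has more than $(C_0+1)T$ jumps.

\paragraph{Linearly many infections}
From now on, $T$ and $r$ are integers. The number of particles whose path $X$ visits $[-r,r]$ by time $r$ is Poisson with mean at most $\mu(2r+1+r\sum_x|x|\JS(x))$. Thus there is a deterministic $C_1$ such that, almost surely, this number is at most $C_1r-1$ for all large $r$. Consequently, for all large $T$,
\begin{equation}\label{eq:NR}
N(T)\le C_1\max(R(T),T).
\end{equation}

Choose $K\ge1$ so large that $\nu^{-1}\sum_{|x|>K}|x|\JI(x)\le1/(4C_1)$. List the particles in order of infection, breaking ties by means of the paths $X$. The next particle on the list is determined by these paths and by the pairs $(Y,\zeta)$ of the previous particles. So the listed pairs $(Y_i,\zeta_i)$ form an initial segment of an i.i.d.\ sequence. Let $D_i$ be the total length of the jumps longer than $K$ made by $Y_i$ up to time $\zeta_i$. By the law of large numbers, there is an almost surely finite $\Xi$ such that, for all $n$,
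\begin{equation}\label{eq:lln}
\sum_{i\le n}D_i\le\frac{n}{2C_1}+\Xi\qquad\text{and}\qquad\sum_{i\le n}\zeta_i\le\frac{2n}{\nu}+\Xi.
\end{equation}
Split the jumps along an ancestral line into those of length at most $K$ and the others. Using \eqref{eq:NR} and \eqref{eq:lln}, we get, for all large $T$,
\[R(T)\le K(C_0+1)T+\sum_{i\le N(T)}D_i\le K(C_0+1)T+\tfrac12\max(R(T),T)+\Xi.\]
As $R(T)$ is finite, it follows that, with the deterministic constant $C_2=3C_1K(C_0+1)$,
\begin{equation}\label{eq:budget}
N(T)\le C_2T\quad\text{for all large $T$, almost surely.}
\end{equation}

\paragraph{Frequent opportunities to die out}
Fix an integer $n>6C_2$ and consider the times $j/n$ for $j\ge0$. By \eqref{eq:lln} and \eqref{eq:budget}, for all large $T$,
\[\sum_{j<nT}I(j/n)\le\sum_{i\le N(T)}(n\zeta_i+1)\le nT\cdot C_2(2/\nu+2).\]
Therefore $I(j/n)\le M:=2C_2(2/\nu+2)$ for at least half of the indices $j<nT$.

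Let $\cG_j$ be generated by the history of the process up to time $j/n$. Let $A_j$ be the event that a particle becomes infected during $(j/n,(j+1)/n]$, and let $B_j=\{I(j/n)>0=I((j+1)/n)\}$. Given $\cG_j$, the residual lifetimes of the infected particles are independent exponential variables, independent of the future of the walks. Once the walks are fixed, both $A_j^c$ and the event that all these lifetimes are at most $1/n$ are decreasing in the lifetimes. The Harris inequality thus gives
\begin{equation}\label{eq:dichotomy}
\bbP(B_j\mid\cG_j)\ge\big(1-\bbP(A_j\mid\cG_j)\big)\big(1-e^{-\nu/n}\big)^M\quad\text{on }\{1\le I(j/n)\le M\}.
\end{equation}

The events $B_j$ are disjoint, so $\sum_j\bbP(B_j\mid\cG_j)<\infty$ almost surely. On survival, \eqref{eq:dichotomy} then forces $\bbP(A_j\mid\cG_j)\ge1/2$ for all but finitely many $j$ with $I(j/n)\le M$. Hence $\sum_{j<nT}\bbP(A_j\mid\cG_j)\ge nT/5$ for all large $T$. By L\'evy's extension of the Borel--Cantelli lemmas \cite[Theorem~12.15]{Williams}, when this sum diverges it is almost surely asymptotic to the number of $j<nT$ for which $A_j$ occurs. So on survival $N(T)\ge nT/6$ for all large $T$, which contradicts \eqref{eq:budget}. \qed

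\section{Proof of Theorem~\ref{thm:survival}}
\label{sec:survival}

Suppose that the infection reaches a site $x$, and that it has not been at any other site $z$ more than a small multiple of $|x-z|^\gamma$ time units earlier. Then many susceptible particles are still at $x$, and they emit long jumps as in long-range percolation. Sites reached too late may emit nothing. We thus face a race between a fast percolation process and the slower depletion which spreads from every visited site. This point of view, and the use of the conditional Poisson law of unseen particles, come from \cite{DS1,DS2}, which build on \cite{SS}.

The new difficulty is that infections may land far ahead of the bulk, fail to spread, and spoil their surroundings. We make no attempt to bound where or when this happens. Instead, we use that a landing cannot be aimed at a place where it will fail. Each one has a good chance of starting a large outbreak, so only a few failures precede the first success. This keeps the total loss of density over all scales small, which is essential for inverse-square rates.

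\paragraph{Explorations}
We first isolate the properties of the epidemic that we need. Consider a finite or infinite random sequence of distinct sites $x_0=0,x_1,\dots$, with times $0=t_0<t_1<\cdots$, of which finitely many lie in any bounded interval. Put $\tau_{x_n}=t_n$, and $\tau_x=\infty$ for all other sites. We say that $x$ is \emph{reached} at time $\tau_x$. Given $\beta\ge1$, a reached site $x$ is \emph{active} if
\[\tau_z+2\beta|x-z|^\gamma\ge\tau_x\quad\text{for all }z\in\bbZ.\]
Each site $x$ carries a random set $O_x\subset\bbZ\setminus\{x\}$, which is empty unless $x$ is active. Let $\cF_n$ be generated by $(x_i,t_i)_{i\le n}$ and $(O_{x_i})_{i<n}$, and note that $\cF_n$ determines whether $x_n$ is active. We call this a \emph{$\beta$-exploration} if the following two conditions hold.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $y\in O_x$, then $\tau_y\le\tau_x+1$.
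\item\label{E2} Given $\cF_n$, if $x_n$ is active, then the events $\{y\in O_{x_n}\}$ for $y\ne x_n$ are independent, with probabilities at least $1-\exp(-\beta/|y-x_n|^2)$.
\end{enumerate}
Sites may also be reached for reasons other than \ref{E1}, and nothing further is assumed about this.

\begin{proposition}\label{prop:exploration}
For all $\gamma\in(0,1]$ and $\eps>0$, there exists $\beta$ such that every $\beta$-exploration is infinite with probability at least $1-\eps$.
\end{proposition}

\paragraph{The epidemic is an exploration}
Let us deduce Theorem~\ref{thm:survival}. Take $\beta$ from Proposition~\ref{prop:exploration} and set
\[m_\gamma=\sum_x|x|^\gamma\JS(x),\qquad b=\frac1{2m_\gamma+1},\qquad h=\min\left(\frac1\nu,\frac1{\qI},\frac b{2\beta}\right).\]
Let $\tau_x$ be the first time at which an infected particle is at $x$, and define $(x_n,t_n)$ accordingly. We show that, for $\mu\ge11\beta/(ch)$, we obtain a $\beta$-exploration when time is measured in units of $h$. This suffices, because $1/h$ is at most a constant times $1+\nu$, and in the absence of explosion the epidemic survives if it reaches infinitely many sites. In the rest of this paragraph, we keep the original unit of time.

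Let $Z_n$ be the set of triples $(X,Y,\zeta)$ such that $\tau_{X(t)}\le t$ for some $t<t_n$. Call a particle \emph{fresh at $x_n$} if it is not in $Z_n$ and $X(t_n)=x_n$. Such a particle becomes infected at time $t_n$. For active $x$, let $O_x$ consist of all $y$ for which some particle fresh at $x$ has $\zeta>h$, makes the first jump of its walk $Y$ by time $h$, and this jump equals $y-x$. Then \ref{E1} holds.

For \ref{E2}, we use the Markov property of Poisson processes at stopping sets (see \cite[Appendix~A]{LPY}), which reads as follows. Let $Z$ be a set depending measurably on $\cP$ and containing finitely many of its points. Suppose that $Z$ does not change when $\cP\setminus Z$ is replaced by another configuration outside $Z$. Then, given $\cP\cap Z$, the process $\cP\setminus Z$ is Poisson with the original intensity restricted to $Z^c$.

Particles outside $Z_n$ meet no infected particle before time $t_n$, so changing them affects neither $(x_i,t_i)_{i\le n}$ nor $Z_n$. Moreover, particles fresh at $x_i$ with $i<n$ belong to $Z_n$. We apply the Markov property conditionally on the root, with $\min(t_n,T)$ in place of $t_n$, and let $T\to\infty$. It shows that, given $\cF_n$ and on $\{t_n<\infty\}$, the number of particles fresh at $x_n$ is Poisson with mean $\mu u_n$, and their pairs $(Y,\zeta)$ are i.i.d.\ with the original law. Here, by time reversal, $u_n$ is the probability that an independent walk $\hat X$ from $0$ with kernel $\JS(-\,\cdot\,)$ satisfies $\tau_{x_n+\hat X(t)}>t_n-t$ for all $t\in(0,t_n]$.

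If $x_n$ is active, then $\tau_z\ge t_n-b|z-x_n|^\gamma$ for all $z$, so it is enough that $b|\hat X(t)|^\gamma<t$ for all $t>0$. Let $A(t)\ge|\hat X(t)|^\gamma$ be the sum of the $\gamma$-th powers of the lengths of the jumps of $\hat X$ up to time $t$. Since $A(t)/t$ is a reversed martingale with mean $m_\gamma$, Doob's inequality gives $u_n\ge1-bm_\gamma\ge1/2$. Thus the numbers of particles responsible for the different $y\in O_{x_n}$ are independent Poisson variables with means
\[\mu u_ne^{-\nu h}\big(1-e^{-\qI h}\big)\frac{\JI(y-x_n)}{\qI}\ge\frac{\mu hc}{4e|y-x_n|^2}\ge\frac{\beta}{|y-x_n|^2}.\]
This proves \ref{E2}. It remains to prove Proposition~\ref{prop:exploration}.

\paragraph{Unlikely events}
What happens in disjoint intervals is not independent, since each can influence when the other is reached. We nonetheless need to multiply probability bounds, and therefore certify them by supermartingales, as in game-theoretic probability \cite{SV}.

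A \emph{stopping index} is an $(\cF_n)$-stopping time $S$, possibly infinite, such that $x_S$ exists whenever $S<\infty$. Let $E\subset\bbZ^2$ be finite and $p\in[0,1]$. An event $A$ is \emph{$p$-unlikely on $E$ after $S$} if there is a $[0,1]$-valued $(\cF_n)$-supermartingale $(M_n)$ such that:
\begin{itemize}[nosep]
\item $M_n=p$ for $n\le S$, and $M_n\to1$ on $A$;
\item $M_{n+1}$ is determined by $\cF_n$ and the indicators of $\{y\in O_{x_n}\}$ for those $y$ with $(x_n,y)\in E$.
\end{itemize}
This implies $\bbP(A)\le p$. The property persists if we shrink $A$, enlarge $E$, decrease $S$, or increase $p$ (add a constant to $M$ and truncate at $1$).

\begin{lemma}\label{lem:rules}
For $1\le i\le r$, let $A_i$ be $p_i$-unlikely on $E_i\subset E$ after $S_i\ge S$. Then the following hold on $E$ after $S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The union of the $A_i$ is $\min(1,\sum_ip_i)$-unlikely. If all $p_i$ equal $p$ and at most one $S_i$ is finite, then it is $p$-unlikely.
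\item Suppose that the $E_i$ are disjoint, and let $\mathcal U$ be an increasing family of subsets of $\{1,\dots,r\}$. The event $\{\{i:A_i\text{ occurs}\}\in\mathcal U\}$ is $f(p_1,\dots,p_r)$-unlikely, where $f(p_1,\dots,p_r)$ is the probability that it would have if the $A_i$ were independent with probabilities $p_i$.
\item Suppose that the $E_i$ are disjoint and all $p_i$ equal $p$. The event that at least $m$ of the $S_i$ are finite and $A_i$ occurs for the $m$ indices with smallest $S_i$ (ties broken by index) is $p^m$-unlikely.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M^i$ be the given supermartingales. For (a), take $\min(1,\sum_iM^i)$ and $p+\sum_i(M^i-p)$, respectively. If the $E_i$ are disjoint, then by \ref{E2} the variables $M^i_{n+1}$ are independent given $\cF_n$. As $f$ is increasing and affine in each coordinate, $f(M^1,\dots,M^r)$ is a supermartingale, which proves (b). For (c), take $M_n=p^{m-|K_n|}\prod_{i\in K_n}M^i_n$, where $K_n$ is the set of those among the first $m$ indices that have $S_i<n$. The set $K_{n+1}$ is $\cF_n$-measurable, and $M^i_n=p$ for $i\in K_{n+1}\setminus K_n$, so this is again a supermartingale.
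\end{proof}

The basic example is the following. Let $U,V\subset\bbZ$ be finite and disjoint, with $|x-y|\le D$ for all $x\in U$ and $y\in V$, and suppose that no site of $U$ has index less than $S$ when $S<\infty$. Consider the event that $S<\infty$, that $U$ contains at least $r$ active sites, and that the first $r$ of them all have $O_x\cap V=\varnothing$. This event is
\begin{equation}\label{eq:edge}
\exp\big(-r\beta|V|/D^2\big)\text{-unlikely on $U\times V$ after $S$.}
\end{equation}
Indeed, start $M$ at this value. At each of these $r$ sites, multiply it by $\exp(\beta|V|/D^2)$ if $O_x\cap V=\varnothing$, and by $0$ otherwise.

We also need a fact about independent percolation, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:static}
For every $a\in(0,1/4)$, there exist $\delta^*,\beta^*,m^*>0$ such that the following holds for all $m\ge m^*$. Let the vertices $1,\dots,m$ be open with probability at least $1-\delta^*$, and the arcs $(i,i')$, $i\ne i'$, with probability at least $1-\exp(-\beta^*/|i-i'|^2)$, all independently. With probability at least $1-m^{-2}$, there is a set $G$ of open vertices such that
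\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $G$ contains at least half of every interval of at least $m^{1/4}$ vertices;
\item every vertex of $G$ is joined to every other one by a directed path of length at most $m^a$ whose vertices and arcs are open.
\end{enumerate}
\end{lemma}

\paragraph{Scales}
Let $\eta=\gamma/20$, and apply Lemma~\ref{lem:static} with $a=\eta/2$. Take an integer $L_0$ large enough depending on $\gamma$ and $\eps$, and then $\beta\ge72\beta^*$ large enough depending on $L_0$. For $k\ge0$, set
\[L_k=L_0^{2^k},\qquad T_k=L_k^\eta,\qquad\kappa_k=1+2^{-k-1},\qquad\theta_k=1-\sum_{j=0}^{k-2}\frac{26}{L_j},\qquad\delta_k=\sum_{j=0}^k\frac1{L_j}.\]
We may assume that $\theta_k\ge9/10$, $4T_k\le T_{k+1}$ and $\delta_k\le\delta:=2/L_0\le\min(\delta^*,\eps,1/2)$ for all $k$.

The \emph{length} of an interval of $\bbZ$ is its number of sites. An interval of length $L_k$ is \emph{full} at time $t$ if at least $\theta_kL_k$ of its sites are active and reached by time $t$. A set $Q\subset\bbZ$ is \emph{$k$-clear} at time $t$ if
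\[\tau_z+\kappa_k\beta|y-z|^\gamma\ge t\quad\text{for all }y\in Q\text{ and }z\in\bbZ.\]
In that case no site of $Q$ is reached before time $t$, and $Q$ is also $j$-clear for $j\le k$. Whether $Q$ is $k$-clear at time $t_n$ is determined by $\cF_n$.

The gaps between the $\kappa_k$ ensure that distant sites remain harmless for a long time. Namely, let $k\ge2$ and $j<k$, and let $Q$ be $k$-clear at time $s$. Then, for $y\in Q$ and $|y-z|\ge L_{k-2}$,
\begin{equation}\label{eq:slack}
\tau_z+\kappa_j\beta|y-z|^\gamma\ge s+2^{-k-1}L_k^{\gamma/4}\ge s+2L_k^{\gamma/10}=s+2T_{k+1}.
\end{equation}

\begin{lemma}\label{lem:main}
Let $Q$ be an interval of length $L_k$, and let $S$ be a stopping index such that, on $\{S<\infty\}$, $Q$ is $k$-clear at time $s=t_S$. Then the following hold on $Q^2$ after $S$, all events being intersected with $\{S<\infty\}$.
\begin{enumerate}[leftmargin=3em]
\item[$(\mathrm P_k)$] If $x_S$ is a prescribed endpoint of $Q$ on $\{S<\infty\}$, then the event that $Q$ is not full at time $s+2T_k$ is $\delta_k$-unlikely.
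\item[$(\mathrm G_k)$] If $k\ge1$, let $t^*$ be the first time at which some subinterval of $Q$ of length $L_{k-1}$ is full. The event that $t^*\le s+T_{k+1}$ and $Q$ is not full at time $t^*+T_k$ is $(1/L_k)$-unlikely.
\end{enumerate}
\end{lemma}

This implies Proposition~\ref{prop:exploration}. Indeed, $(\mathrm P_k)$ with $S=0$ and $Q=\{0,\dots,L_k-1\}$ shows that at least $9L_k/10$ sites are reached with probability at least $1-\eps$, and we let $k\to\infty$. We prove Lemma~\ref{lem:main} by induction on $k$.

\paragraph{The first two scales}
Let $k\in\{0,1\}$. For $y\in Q$ and $z\ne y$, we have $\tau_z+2\beta|y-z|^\gamma\ge s+\beta/2$. Since $\beta$ is large, every site of $Q$ reached by time $s+T_2+1$ is therefore active. By \eqref{eq:edge} and Lemma~\ref{lem:rules}(a), the event that some active $x\in Q$ has $Q\setminus\{x\}\not\subset O_x$ is $L_1^2\exp(-\beta/L_1^2)$-unlikely, and hence $(1/L_1)$-unlikely. Outside this event, if a site of $Q$ is reached at a time $t\le s+T_2$, then $Q$ is full at time $t+1$. This gives $(\mathrm P_0)$, $(\mathrm P_1)$ and $(\mathrm G_1)$.

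Now let $k\ge2$. Observe that $(\mathrm P_k)$ follows from $(\mathrm G_k)$ and $(\mathrm P_{k-1})$, the latter applied to the subinterval of length $L_{k-1}$ with endpoint $x_S$. Outside the two unlikely events, $t^*\le s+2T_{k-1}$, and $Q$ is full at time $t^*+T_k\le s+2T_k$. So we only need to prove $(\mathrm G_k)$. Write $\ell=L_{k-2}$, so that $L_{k-1}=\ell^2$ and $L_k=\ell^4$.

\paragraph{Every arrival triggers a trial}
For $j\in\{k-2,k-1\}$, a \emph{$j$-cell} is an interval $B\subset Q$ of length $6L_j$. Its \emph{middle} $B^\circ$ is its central subinterval of length $4L_j$. Let $S_B$ be the first index $n\ge S$ such that $x_n$ is an endpoint of an interval $W\subset B$ of length $L_j$ which is $j$-clear at time $t_n$. If there are two such $W$, take the right one. The cell \emph{fails} if $S_B<\infty$ and $W$ is not full at time $t_{S_B}+2T_j$. Apply $(\mathrm P_j)$ to each possible choice of $W$ and of its endpoint. The second part of Lemma~\ref{lem:rules}(a) then shows that the failure of $B$ is $\delta$-unlikely on $B^2$ after $S_B$.

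We claim that
\begin{equation}\label{eq:trial}
\text{if }x_n\in B^\circ\text{ and }t_n\le s+2T_{k+1},\text{ then }S_B\le n.
\end{equation}
Let $y$ be the first site of $B^\circ$ to be reached. By symmetry, assume that it lies in the left half of $B^\circ$, so that none of $y+1,\dots,y+2L_j$ is reached before time $\tau_y$. For $z\le y$, let $\varphi(z)=\tau_z+\kappa_j\beta(y-z)^\gamma$. By \eqref{eq:slack}, $\varphi(z)\ge\tau_y=\varphi(y)$ whenever $y-z\ge\ell$. Hence $\varphi$ has a minimiser $z\in(y-\ell,y]$. It satisfies $s\le\tau_z\le\tau_y$, and $W=\{z,\dots,z+L_j-1\}$ is contained in $B$.

It suffices to check that $W$ is $j$-clear at time $\tau_z$. Let $v\in W$, and let $z'$ be a site with $\tau_{z'}<\tau_z$. If $z'\le y$, then $z'<z$ by minimality, and subadditivity of $r\mapsto r^\gamma$ gives
\[\tau_{z'}+\kappa_j\beta(v-z')^\gamma\ge\tau_{z'}+\kappa_j\beta(z-z')^\gamma\ge\varphi(z')-\kappa_j\beta(y-z)^\gamma\ge\tau_z.\]
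If $z'>y$, then $z'>y+2L_j$, so $z'-v\ge\ell$ and the required inequality follows from \eqref{eq:slack}. This proves \eqref{eq:trial}.

\paragraph{Three exceptional events}
The first event concerns the fast transport of the infection. Place $m=\lfloor\ell^3/6\rfloor$ consecutive disjoint $(k-2)$-cells $B_1,\dots,B_m$ in $Q$, and call them \emph{small cells}. Declare the vertex $i$ open if $B_i$ does not fail. Declare the arc $(i,i')$ closed if $B_i$ contains at least $\lceil\ell/2\rceil$ active sites and the first $\lceil\ell/2\rceil$ of them all have $O_x\cap B_{i'}^\circ=\varnothing$, and open otherwise. By \eqref{eq:edge} with $D=12\ell|i-i'|$, the closure of this arc is $\exp(-\beta/(72|i-i'|^2))$-unlikely on $B_i\times B_{i'}^\circ$.

Let $\cE_1$ be the event that there is no set $G$ as in Lemma~\ref{lem:static}. It is increasing in the set of closed vertices and arcs, and the sets $B_i^2$ and $B_i\times B_{i'}^\circ$ are all disjoint. So $\cE_1$ is $m^{-2}$-unlikely, by Lemmas~\ref{lem:rules}(b) and~\ref{lem:static}.

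The second event concerns premature arrivals. Partition $Q$ into consecutive \emph{blocks} $Q_1,\dots,Q_{\ell^2}$ of length $\ell^2$. The \emph{large cells} are the $(k-1)$-cells $Q_{3r+1}\cup\dots\cup Q_{3r+6}$ with $r\ge0$ and $3r+6\le\ell^2$. According to the parity of $r$, they form two families of disjoint cells, and their middles cover all but at most four blocks. Order each family by the indices $S_B$. Let $\cE_2$ be the event that, in one of the families, the first $\ell$ cells all have $S_B<\infty$ and fail. By Lemma~\ref{lem:rules}(c), it is $2\delta^\ell$-unlikely.

The third event concerns the blocks themselves. Let $S'$ be the first index $n\ge S$ such that either $t_n=t^*$, or $\ell$ large cells of the same family have $S_B\le n$. This is a stopping index, and we write $s'=t_{S'}$. Let $S_i=S'$ if $S'<\infty$ and $Q_i$ is $(k-1)$-clear at time $s'$, and let $S_i=\infty$ otherwise. Call $Q_i$ \emph{bad} if the event in $(\mathrm G_{k-1})$ occurs for $Q_i$ and $S_i$, and let $\cE_3$ be the event that at least $\ell$ blocks are bad. By Lemma~\ref{lem:rules}(b), it is $\binom{\ell^2}{\ell}\ell^{-2\ell}$-unlikely, and hence $(1/\ell!)$-unlikely.

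All these bounds hold on $Q^2$ after $S$. Since $\ell\ge L_0$ is large,
\[m^{-2}+2\delta^\ell+1/\ell!\le\ell^{-4}=1/L_k.\]

\paragraph{Filling the interval}
Assume that $t^*\le s+T_{k+1}$ and that none of $\cE_1,\cE_2,\cE_3$ occurs. We must show that $Q$ is full at time $t^*+T_k$. First,
\begin{equation}\label{eq:restart}
s'\le t^*\le s'+2T_{k-1}.
\end{equation}
Indeed, if $s'\ne t^*$, then, as $\cE_2$ does not occur, some large cell with $S_B\le S'$ does not fail.

Next, we check that few blocks are spoilt at time $s'$. By \eqref{eq:trial} and the definition of $S'$, fewer than $\ell$ large cells of each family have their middle reached before time $s'$. So at most $8\ell$ blocks contain a site reached before $s'$. Discard these blocks, their neighbours, and the first and last block, which makes at most $25\ell$ in total. Every remaining block is at distance at least $\ell^2$ from all sites reached before $s'$. By \eqref{eq:slack}, it is therefore $(k-1)$-clear at time $s'$.

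We now spread the infection along $G$. Any subinterval of $Q$ of length $\ell^2$ contains at least $\ell/7\ge m^{1/4}$ consecutive small cells, at least half of which are indexed by $G$. Their middles occupy at least $2\ell^2/7>\ell^2/10$ of its sites. Applying this to the interval which is full at time $t^*$, we find $i\in G$ such that $B_i^\circ$ is reached by time $t^*$.

Suppose that a vertex $i$ is open and $B_i^\circ$ is reached at a time $t\le s+2T_{k+1}$. By \eqref{eq:trial}, $B_i$ contains a full interval of length $\ell$ at time $t+2T_{k-2}$. If the arc $(i,i')$ is open, then \ref{E1} shows that $B_{i'}^\circ$ is reached by time $t+3T_{k-2}$. We iterate this along the paths provided by Lemma~\ref{lem:static}(ii), noting that
\[3(m^a+1)T_{k-2}\le6\ell^{5\eta/2}\le\ell^{4\eta}/2=T_k/2.\]
All times involved are thus at most $t^*+T_k/2\le s+2T_{k+1}$. We conclude that every small cell indexed by $G$, and hence every block, contains a full interval of length $L_{k-2}$ at time $t^*+T_k/2$.

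By \eqref{eq:restart}, we have $t^*+T_k/2\le s'+T_k$, which is within the time horizon of $(\mathrm G_{k-1})$. So every block that is neither discarded nor bad is full at time $t^*+T_k/2+T_{k-1}\le t^*+T_k$. There are at least $\ell^2-26\ell$ such blocks, and $\theta_{k-1}(1-26/\ell)\ge\theta_k$. Hence $Q$ is full at time $t^*+T_k$. This proves $(\mathrm G_k)$, and with it Lemma~\ref{lem:main}, Proposition~\ref{prop:exploration} and Theorem~\ref{thm:survival}. \qed

\appendix
\section{Dense clusters of small diameter}
\label{app}

Here we prove Lemma~\ref{lem:static}. The first step is the renormalisation with overlapping blocks of Duminil-Copin, Garban and Tassion \cite{DGT}, adapted to give polynomial bounds in the directed setting. The second is a version of the known polynomial bound on the diameter of inverse-square percolation with large intensity (see \cite{CGS}). By monotonicity, we may assume that vertices and arcs are closed with probabilities exactly $\delta^*$ and $\exp(-\beta^*/|i-i'|^2)$, and we define the model on all of $\bbZ$.

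\paragraph{Dense clusters}
Let $D=20/a$, and let $h_0$ be a large integer. Put $n_j=\lceil\sqrt{h_j}\rceil$ and $h_{j+1}=n_jh_j$, as well as $\rho_0=1$ and $\rho_{j+1}=\rho_j(1-2/\sqrt{n_j})$. Then $\rho_j\ge9/10$ for all $j$. The \emph{$j$-block} with index $i$ is $(ih_j,(i+2)h_j]$. It is \emph{good} if it contains a \emph{core}, that is, a set of at least $2\rho_jh_j$ open vertices which is strongly connected by the open arcs between its elements. We choose one core in each good block by a fixed rule. The cores of two consecutive good blocks intersect, because each misses at most $h_j/5$ of the $h_j$ common vertices.

We claim that, for $\delta^*$ small and $\beta^*$ large,
\begin{equation}\label{eq:block}
\bbP(\text{a given $j$-block is not good})\le h_j^{-D}\quad\text{for all }j\ge0.
\end{equation}
For $j=0$, it suffices that all vertices and nearest-neighbour arcs of the block are open. For the induction step, consider the $2n_j-1$ $j$-blocks inside a $(j+1)$-block, and reveal the vertices and the arcs of length less than $2h_j$. The probability that two disjoint $j$-blocks are not good is at most $16h_j^{1-2D}\le h_{j+1}^{-D}/2$. Otherwise, there is $i$ such that all $j$-blocks, except possibly those with indices $i$ and $i+1$, are good. The union of the cores on either side of this pair is then strongly connected. If one side has fewer than $\sqrt{n_j}$ blocks, we discard it.

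If neither side is discarded, let $r=\lfloor\sqrt{n_j}/2\rfloor$. For $1\le u,v\le r$, the arcs between the cores with indices $i-2u$ and $i+1+2v$ are unrevealed and have length at most $4(u+v)h_j$. Each core has at least $h_j$ vertices. So the two sides are linked in both directions, except with conditional probability at most
\[2\exp\Big(-\frac{\beta^*}{16}\sum_{u,v=1}^r\frac1{(u+v)^2}\Big)\le2r^{-\beta^*/64}\le h_{j+1}^{-D}/2.\]
In either case, we obtain a strongly connected set containing the cores of at least $n_j-2\sqrt{n_j}$ disjoint $j$-blocks. This proves \eqref{eq:block}.

Given a large $m$, take the largest $j$ such that $h:=h_j\le m^{a/3}$. Then $h\ge m^{2a/9}/2$, so by \eqref{eq:block} all $j$-blocks inside $\{1,\dots,m\}$ are good, except with probability at most $mh^{-D}\le m^{-2}/2$. In that case, let $G$ be the union of the cores of the $m'=\lfloor m/(2h)\rfloor$ blocks with even index. An interval of length $n\ge m^{1/4}$ contains at least $\frac9{10}(n-6h)\ge n/2$ elements of $G$, which gives (i).

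\paragraph{Short paths}
Number the cores making up $G$ from $1$ to $m'$, and define an auxiliary directed graph on $\{1,\dots,m'\}$. It contains all nearest-neighbour arcs. For $|u-v|\ge2$, it contains $(u,v)$ if there is an open arc from core $u$ to core $v$. Such arcs are longer than $2h$ and no longer than $3h|u-v|$. Hence, given the cores, the auxiliary arcs are independent and present with probability at least $1-\exp(-\beta^*/(9|u-v|^2))$, and we may again assume equality. An auxiliary path of length $d$ yields an open path of length at most $4h(d+1)$ between any two vertices of the corresponding cores. For (ii), it thus suffices to bound the auxiliary diameter by $m^{a/2}$.

Fix integers $K$ and $p$ with $K^{a/3}\ge8$ and $2^p\ge K^4$. Let $\Delta_i$ be one plus the directed diameter of the auxiliary graph induced on an interval of $K^i$ vertices, so that $\Delta_0=1$. Split an interval of $K^{i+1}$ vertices into $K$ equal parts, and let $\Delta$ be the largest of the $K$ corresponding copies of $\Delta_i$. We always have $\Delta_{i+1}\le K\Delta$. If every ordered pair of distinct parts is joined by an arc, then $\Delta_{i+1}\le2\Delta$. This event is independent of $\Delta$ and fails with probability at most $K^2\exp(-\beta^*/(9K^2))$. For $\beta^*$ large, we deduce that
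\[\bbE[\Delta_{i+1}^p]\le\Big(2^p+K^{p+2}e^{-\beta^*/(9K^2)}\Big)K\,\bbE[\Delta_i^p]\le4^p\,\bbE[\Delta_i^p].\]
By Markov's inequality, $\bbP(\Delta_i\ge8^i)\le2^{-pi}\le K^{-4i}$.

Finally, choose $i$ with $K^i\le m'<K^{i+1}$, and cover $\{1,\dots,m'\}$ by at most $K$ subintervals of $K^i$ vertices. As $m'\ge m^{3/4}$, except with probability at most $K^{1-4i}\le K^5m^{-3}\le m^{-2}/2$, the auxiliary diameter is at most $K8^i\le Km^{a/3}\le m^{a/2}$. \qed

\begin{thebibliography}{99}

\bibitem{AN} M.~Aizenman and C.~M.~Newman, \emph{Discontinuity of the percolation density in one-dimensional $1/|x-y|^2$ percolation models}, Comm. Math. Phys. \textbf{107} (1986), 611--647.

\bibitem{AMP} O.~S.~M.~Alves, F.~P.~Machado and S.~Yu.~Popov, \emph{Phase transition for the frog model}, Electron. J. Probab. \textbf{7} (2002), no.~16.

\bibitem{AHS} O.~Angel, J.~Hermon and Y.~Shi, \emph{The heavy-tailed frog model}, arXiv:2608.00399.

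\bibitem{CGS} D.~Coppersmith, D.~Gamarnik and M.~Sviridenko, \emph{The diameter of a long-range percolation graph}, Random Structures Algorithms \textbf{21} (2002), 1--13.

\bibitem{DS1} D.~Dauvergne and A.~Sly, \emph{Spread of infections in a heterogeneous moving population}, Probab. Theory Related Fields \textbf{187} (2023), 73--131.

\bibitem{DS2} D.~Dauvergne and A.~Sly, \emph{The SIR model in a moving population: propagation of infection and herd immunity}, arXiv:2209.06037.

\bibitem{DGT} H.~Duminil-Copin, C.~Garban and V.~Tassion, \emph{Long-range models in 1D revisited}, arXiv:2011.04642.

\bibitem{Grassberger} P.~Grassberger, \emph{SIR epidemics with long range infection in one dimension}, arXiv:1212.5396.

\bibitem{GL} G.~R.~Grimmett and Z.~Li, \emph{Brownian snails with removal: epidemics in diffusing populations}, Electron. J. Probab. \textbf{27} (2022).

\bibitem{HL} I.~Hartarsky and L.~Lichev, \emph{Brownian snails with removal die out in one dimension}, Electron. Commun. Probab. \textbf{28} (2023).

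\bibitem{KS} H.~Kesten and V.~Sidoravicius, \emph{The spread of a rumor or infection in a moving population}, Ann. Probab. \textbf{33} (2005), 2402--2462.

\bibitem{Kuulasmaa} K.~Kuulasmaa, \emph{The spatial general epidemic and locally dependent random graphs}, J. Appl. Probab. \textbf{19} (1982), 745--758.

\bibitem{LPY} G.~Last, G.~Peccati and D.~Yogeshwaran, \emph{Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees}, Random Structures Algorithms \textbf{63} (2023), 457--511.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{NS} C.~M.~Newman and L.~S.~Schulman, \emph{One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$}, Comm. Math. Phys. \textbf{104} (1986), 547--571.

\bibitem{Schulman} L.~S.~Schulman, \emph{Long range percolation in one dimension}, J. Phys. A \textbf{16} (1983), L639--L641.

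\bibitem{SV} G.~Shafer and V.~Vovk, \emph{Game-theoretic foundations for probability and finance}, Wiley, 2019.

\bibitem{SS} V.~Sidoravicius and A.~Stauffer, \emph{Multi-particle diffusion limited aggregation}, Invent. Math. \textbf{218} (2019), 491--571.

\bibitem{Williams} D.~Williams, \emph{Probability with martingales}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
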